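\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\RR}{\mathbf R}
\newcommand{\HH}{\mathbf H}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\hat}{\widehat}

\begin{document}

\begin{center}
\large\textbf{The Radon transform over flats in a symmetric space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

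This paper is about recovering a function on a symmetric space $X=G/K$ of the noncompact type, of rank $\ell$, from its integrals over flats. Helgason \cite[Theorem 5.1]{H4} inverted the X-ray transform for $\ell>1$ and smooth functions of compact support, and Rouvi\`ere \cite{Ro} gave other formulas valid in every rank. Here we fix a single flat, of any dimension $1\le d\le\ell$, and use only its $G$-translates. The decisive case is $d=\ell$, because the integrals over maximal flats can be computed from the data in any other case. To our knowledge no inversion formula was available in this case for general $X$.

We prove an explicit inversion formula (Theorem \ref{inv}) and a support theorem for arbitrary closed convex sets (Theorem \ref{supp}). Both hold on every $X$ and for every flat. They assume only that the maximal flat transform of $|f|$ is locally integrable, so they cover $L^p(X)$ in the full range $1\le p<\infty$. We then show that inversion in $L^2$ loses exactly $d/2$ derivatives (Theorem \ref{stab}).

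\medskip
\noindent\emph{Notation.} $G$ is the identity component of the isometry group of $X$, $o=eK$, and the metric comes from the Killing form. We write $\D$ for $C_c^\infty$. Compact groups have total measure $1$, and $c,c_1,c_2,\dots$ denote positive constants.

\section{Radon transforms over flats}

Let $\fg=\fk+\fp$ be the Cartan decomposition, $\theta$ the Cartan involution, $\fa\subset\fp$ a maximal abelian subspace, $A=\exp\fa$ and $E=A\cdot o$. A \emph{flat} is a $G$-translate of $F=\exp\fb\cdot o$, where $\fb\ne0$ is a subspace of $\fa$. The flats of dimension one are the geodesics, and the \emph{maximal flats} are the translates of $E$. We regard the integrals over $gF$ and $gE$ as functions on $G$:
\begin{equation}
R_\fb f(g)=\int_\fb f(g\exp H\cdot o)\,dH,\qquad \hat f=R_\fa f .
\end{equation}
Let $\LL(X)$ be the space of measurable $f$ for which $R_\fa|f|$ is locally integrable on $G$. If $\fb^\perp$ is the orthogonal complement of $\fb$ in $\fa$, then
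\begin{equation}\label{fub}
\hat f(g)=\int_{\fb^\perp}R_\fb f(g\exp H)\,dH
\end{equation}
wherever $R_\fa|f|(g)<\infty$. Thus each $R_\fb f$ determines $\hat f$.

The formula of \cite{H4} comes from the Euclidean inversion formula inside $E$. It uses geodesics of all directions, and the method gives nothing for $\hat f$, since $E$ contains just one maximal flat. Rouvi\`ere's formula \cite{Ro} uses the geodesics in the direction of a root. Inversion formulas for $L^p$ functions are known on real hyperbolic spaces; see Rubin \cite{Ru}. For spaces of the compact type the kernel of the maximal flat transform was determined by Grinberg and Jackson \cite{GJ}.

Like Rouvi\`ere, we use the hyperbolic planes attached to the roots. For a restricted root $\beta$ choose a root vector $X_\beta\ne0$. Together with $\theta X_\beta$ it generates a copy of $\mathfrak{sl}(2,\RR)$. Let $G_\beta$ be the corresponding connected subgroup and $K_\beta=G_\beta\cap K$. Then $G_\beta$ commutes with $\exp(\ker\beta)$, and $\exp(\ker\beta)G_\beta\cdot o$ is totally geodesic and is the Riemannian product of $\ker\beta$ and $G_\beta\cdot o$.

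Define $H_\beta\in\fa$ by $H_\beta\perp\ker\beta$ and $\beta(H_\beta)=1$. Let $P_\beta$ be a multiple of $X_\beta-\theta X_\beta$ with $|P_\beta|=|H_\beta|$. Rescaled so that these two vectors are orthonormal, $G_\beta\cdot o$ is the hyperbolic plane $\HH^2$ of curvature $-1$. Hence
\begin{equation}\label{pyth}
\exp(pP_\beta)\exp(tH_\beta)\in K_\beta\exp\big(r(p,t)H_\beta\big)K_\beta,\qquad
\cosh r(p,t)=\cosh p\,\cosh t .
\end{equation}

\begin{lemma}\label{Lp}
For $1\le p<\infty$ we have $L^p(X)\subset\LL(X)\subset L^1_{\rm loc}(X)$.
\end{lemma}

\begin{proof}
The second inclusion follows on restricting the integral $R_\fa|f|$ to $|H|\le1$. For the first, let $S=\{g:d(o,g\cdot o)\le R\}$, $H\in\fa$ and $z=\exp(-H)\cdot o$. Then
\[
\int_S|f(g\exp H\cdot o)|^p\,dg=\int_G|f(g\cdot o)|^p\,
\vol\{k\in K: d(g^{-1}\cdot o,k\cdot z)\le R\}\,dg .
\]
Some root satisfies $\beta(H)\ge c|H|$. The orbit $K_\beta\cdot z$ is a circle of radius $\beta(H)$ in a totally geodesic copy of $\HH^2$. It therefore contains $n\ge c_1e^{c|H|}$ points $k_i\cdot z$ at mutual distances greater than $2R$, with $c_1$ depending on $R$. The $n$ sets $\{k:d(g^{-1}\cdot o,kk_i\cdot z)\le R\}$ are disjoint and have equal measure, so the volume above is at most $1/n$. By H\"older's inequality,
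\[
\int_S|f(g\exp H\cdot o)|\,dg\le c_2e^{-c|H|/p}\|f\|_p ,
\]
and this is integrable over $\fa$.
\end{proof}

The function $f=1$ shows that the transforms are not defined on $L^\infty(X)$.

\section{A weighted X-ray transform on $\HH^2$}

We need two facts about the integrals $\int u(\gamma(t))e^{i\tau t}\,dt$, where $\tau\in\RR$ and $\gamma$ is a unit speed geodesic in $\HH^2$. Transforms with an exponential weight were inverted on $\RR^2$ by Tretiak and Metz \cite{TM}, and attenuated transforms on $\HH^2$ by Bal \cite{B}. Our functions decay very slowly, so we give direct proofs.

Put $\vartheta=\vartheta(p)=\arctan(\sinh p)$ and
\begin{equation}\label{Ltau}
L_\tau\Phi=\lim_{R\to\infty}\frac1\pi\int_0^R
\Big(\tau\sinh(\tau\vartheta)\tanh p\;\Phi(p)-\frac{\cosh(\tau\vartheta)}{\sinh p}\,\Phi'(p)\Big)\,dp .
\end{equation}
For $\tau=0$ this is Radon's expression $-\frac1\pi\int_0^\infty\Phi'(p)\,dp/\sinh p$.

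For a Euclidean space $V$, let $\W(V)$ be the Fr\'echet space of smooth functions which are integrable together with all their derivatives. Restriction to a subspace and integration along a subspace are continuous maps between such spaces.

\begin{proposition}\label{radial}
Let $u\in\W(\RR)$ be even and let $\Phi(p)=\int_\RR u(r(p,t))e^{i\tau t}\,dt$. Then $L_\tau\Phi=u(0)$.
\end{proposition}

\begin{proof}
Put $y(t)=\log\cosh t$ and write $u(r)=v(y(r))$. Since $u$ is even, $v$ is smooth on $[0,\infty)$. It belongs to the Sobolev space $W^{2,1}(0,\infty)$, with norm $\|v\|=\|v\|_1+\|v'\|_1+\|v''\|_1$. We have $\Phi(p)=\Psi(y(p))$, where
\[
\Psi(x)=\int_\RR v(x+y(t))\cos\tau t\,dt .
\]

We first bound the integral in \eqref{Ltau} by $c_\tau\|v\|$, uniformly in $R$. For $t>0$ we have $dt=(1-e^{-2y})^{-1/2}dy$, and this density lies in $L^1+L^\infty$. Hence $\sup|\Psi|+\sup|\Psi'|\le c\|v\|$. This controls the second term in \eqref{Ltau}, because $\Phi'(p)/\sinh p=\Psi'(y(p))/\cosh p$.

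With $x=y(p)$ and $a=y(R)$, the first term is $\frac\tau\pi\int_0^a\sinh(\tau\vartheta)\Psi(x)\,dx$. Since $\cos\vartheta=e^{-x}$, we have $\sinh(\tau\vartheta)=\sinh(\tau\pi/2)+O(e^{-x})$, and the error term contributes $O(\|v\|)$. Integration by parts in $t$ gives
\[
\tau\int_0^a\Psi(x)\,dx=\int_\RR\big(v(y(t))-v(a+y(t))\big)\,y'(t)\sin\tau t\,dt ,
\]
which is at most $4\|v\|_1$ in absolute value. This proves the uniform bound.

The functions $e^{-sx}$, $s>0$, span a dense subspace of $L^1(0,\infty)$, by uniqueness for the Laplace transform. Their span is preserved by the isomorphism $(1-d/dx)^2:W^{2,1}\to L^1$, so it is dense in $W^{2,1}$ too. It therefore suffices to prove $L_\tau\Phi=1$ for $v(x)=e^{-sx}$. We use the classical beta integrals
\begin{align*}
b_1&=\int_\RR\frac{\cos\tau t}{\cosh^st}\,dt=\frac{2^{s-1}|\Gamma(\frac{s+i\tau}2)|^2}{\Gamma(s)},\\
b_2&=\int_0^{\pi/2}\cos^s\vartheta\,\cosh\tau\vartheta\,d\vartheta=\frac{\pi\,\Gamma(s+1)}{2^{s+1}|\Gamma(1+\frac{s+i\tau}2)|^2},
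\end{align*}
whose product is $\pi s/(s^2+\tau^2)$. Here $\Phi(p)=b_1\cosh^{-s}p$. Changing the variable to $\vartheta$ and integrating by parts, we get
\[
L_\tau\Phi=\frac{b_1}\pi\int_0^{\pi/2}\big(\tau\tan\vartheta\sinh\tau\vartheta+s\cosh\tau\vartheta\big)\cos^s\vartheta\,d\vartheta
=\frac{b_1b_2}{\pi}\Big(\frac{\tau^2}s+s\Big)=1. \qedhere
\]
\end{proof}

The next proof adapts the moment argument of Courant and Hilbert for spherical means with centers on a hyperplane \cite[Ch.~VI, \S17]{CH}.

\begin{proposition}\label{plane}
Let $u$ be measurable on $\HH^2$, and suppose that $\gamma\mapsto\int|u(\gamma(t))|\,dt$ is locally integrable on the manifold of oriented geodesics. Let $C\subset\HH^2$ be closed and convex, possibly empty, and let $\tau\in\RR$. If $\int u(\gamma(t))e^{i\tau t}dt=0$ for almost all $\gamma$ disjoint from $C$, then $u=0$ almost everywhere outside $C$.
\end{proposition}

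\begin{proof}
The complement of $C$ is a union of open half-planes. Let $D$ be one of them. By Fubini's theorem, for almost every boundary point $\omega$ the function $\int|u(\gamma(t))|\,dt$ is locally integrable on the set of geodesics ending at $\omega$. Choose such an $\omega$ outside the closure of $D$. Use the upper half-plane model with $\omega=\infty$ and $D=\{x^2+y^2<1,\ y>0\}$. After replacing $u$ by $0$ outside $D$, we have $u\in L^1(y^{-1}dx\,dy)$.

For $a\in\RR$, $s>0$ and $k=0,1,\dots$ put
\[
\phi(a,s,t)=u\Big(a+s\tanh t,\frac s{\cosh t}\Big),\qquad
I_k(a,s)=\int_\RR\phi\,(\tanh t)^ke^{i\tau t}\,dt .
\]
Integrating first in $a$ and then substituting $s=y\cosh t$, we find
\begin{equation}\label{small}
\int_0^\epsilon\!\int_\RR\!\int_\RR|\phi|\,dt\,da\,ds
=2\iint_{y<\epsilon}|u|\sqrt{\epsilon^2-y^2}\,\frac{dx\,dy}y
\le2\epsilon\iint_{y<\epsilon}|u|\,\frac{dx\,dy}y .
\end{equation}
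For $u\in\D(\HH^2)$ the chain rule gives $s\phi_a=s\tanh t\,\phi_s+\phi_t$. Integration by parts then yields, with $I_{-1}=0$,
\begin{equation}\label{rec}
(s\partial_s+k)I_{k+1}=(s\partial_a+i\tau)I_k+kI_{k-1}.
\end{equation}
By \eqref{small} and density, \eqref{rec} holds for our $u$ in the sense of distributions.

By hypothesis $I_0=0$ on the triangle $Q=\{s>0,\ |a|+s<1\}$. If $I_0,\dots,I_k$ vanish on $Q$, then \eqref{rec} gives $I_{k+1}=s^{-k}h(a)$ there. For fixed $\delta>0$, \eqref{small} shows that $\epsilon\int_{|a|<1-\delta}|h|\,da=o(\epsilon)$ as $\epsilon\to0$. Thus $h=0$, and by induction all $I_k$ vanish on $Q$. By the Weierstrass approximation theorem, $\phi=0$ almost everywhere on $Q\times\RR$. Hence $u=0$ almost everywhere on $D$.
\end{proof}

\section{Inversion on the symmetric space $X=G/K$}

We lower the dimension of the flat one root at a time. Fix any $\ell$ linearly independent roots $\beta_1,\dots,\beta_\ell$, for instance the simple roots, and write $K_j,H_j,P_j$ for $K_{\beta_j},H_{\beta_j},P_{\beta_j}$. Put
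\[
\fb_0=\fa,\qquad \fb_j=\fb_{j-1}\cap\ker\beta_j,\qquad
\kappa=\det\big(\langle\beta_i,\beta_j\rangle\big)^{1/2}.
\]
Let $U_j\in\fb_{j-1}$ be determined by $U_j\perp\fb_j$ and $\beta_j(U_j)=1$, and let $Z_j=U_j-H_j$. Then $Z_j\in\ker\beta_j$, and $H_j$, $Z_j$, $\fb_j$ are mutually orthogonal.

For a function $\phi$ on $G$ form the averages
\[
\phi_j(g;p,z)=\int_{K_j}\phi\big(gk\exp(pP_j)\exp(zZ_j)\big)\,dk .
\]
With $L_\tau$ acting in the variable $p$, define
\begin{equation}\label{Tj}
T_j\phi(g)=
\begin{cases}
L_0\big[\phi_j(g;p,0)\big],&Z_j=0,\\[1ex]
\displaystyle\frac1{2\pi}\int_\RR L_\tau\Big[\int_\RR\phi_j(g;p,z)e^{-i\tau z}\,dz\Big]\,d\tau,&Z_j\ne0 .
\end{cases}
\end{equation}

Call $f\in C^\infty(X)$ \emph{regular} if the functions $H\mapsto f(g\exp H\cdot o)$ form a bounded subset of $\W(\fa)$ whenever $g$ runs through a compact set. Every $f\in\D(X)$ is regular.

To treat nonsmooth functions, choose $\eta_\epsilon\in\D(G)$ of integral $1$, supported in the $\epsilon$-ball about $e$, with $0\le\eta_\epsilon\le c\,\epsilon^{-\dim G}$. For a function $\phi$ on $G$ or on $X$ put $\phi^\epsilon(x)=\int_G\eta_\epsilon(h)\phi(hx)\,dh$.

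\begin{theorem}\label{inv}
Let $X$ be any symmetric space of the noncompact type.

{\rm(i)} If $f$ is regular, then for all $g\in G$
\begin{equation}\label{main}
f(g\cdot o)=\kappa\,\big(T_\ell\cdots T_2T_1\hat f\,\big)(g),
\end{equation}
each integral converging when taken in the order indicated.

{\rm(ii)} If $f\in\LL(X)$, in particular if $f\in L^p(X)$ with $1\le p<\infty$, then
\[
f(g\cdot o)=\kappa\lim_{\epsilon\to0}\big(T_\ell\cdots T_2T_1(\hat f\,)^\epsilon\big)(g)
\]
in $L^1_{\rm loc}$ and at every Lebesgue point $g\cdot o$ of $f$.

Combined with \eqref{fub}, these formulas invert $R_\fb$ for every $\fb$. In particular they invert the X-ray transform restricted to any single $G$-orbit of geodesics.
\end{theorem}

\begin{proof}
(i) Write $R_j=R_{\fb_j}$, so that $R_0f=\hat f$ and $R_\ell f(g)=f(g\cdot o)$. By regularity each $R_j|f|$ is locally bounded. We claim that
\begin{equation}\label{step}
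T_jR_{j-1}f=|U_j|\,R_jf .
\end{equation}

Since $\fb_j\subset\ker\beta_j$, the group $K_j$ commutes with $\exp\fb_j$, so $R_jf$ is right invariant under $K_j$. Fix $g$ and put
\[
u(r,z)=\int_{K_j}R_jf\big(gk\exp(rH_j+zZ_j)\big)\,dk .
\]
Then $u(0,0)=R_jf(g)$. Also $u$ is even in $r$, since some element of $K_j$ reverses $H_j$ and fixes $Z_j$. We have
\[
R_{j-1}f(h)=|U_j|\int_\RR R_jf\big(h\exp(tH_j+tZ_j)\big)\,dt,\qquad h\in G,
\]
and $\exp\RR Z_j$ commutes with $G_{\beta_j}$. Therefore \eqref{pyth} gives
\begin{equation}\label{ray}
(R_{j-1}f)_j(g;p,z)=|U_j|\int_\RR u\big(r(p,t),z+t\big)\,dt .
\end{equation}

If $Z_j=0$, then $u$ depends only on $r$ and lies in $\W(\RR)$, so \eqref{step} is Proposition \ref{radial} with $\tau=0$. If $Z_j\ne0$, then $u\in\W(\RR^2)$, by regularity and the orthogonality of $H_j$, $Z_j$, $\fb_j$. Put $u_\tau(r)=\int u(r,z)e^{-i\tau z}dz$. The Fourier transform of \eqref{ray} in $z$ is
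\[
|U_j|\int_\RR u_\tau(r(p,t))\,e^{i\tau t}\,dt .
\]
By Proposition \ref{radial}, $L_\tau$ maps this to $|U_j|u_\tau(0)$. That function is rapidly decreasing in $\tau$, and Fourier inversion gives \eqref{step}.

The $U_j$ are mutually orthogonal, and the matrix $(\beta_i(U_j))$ is triangular with diagonal entries $1$. Hence $\kappa\prod|U_j|=1$, and \eqref{main} follows by iterating \eqref{step}.

(ii) For $H,H'\in\fa$ we have
\[
f^\epsilon\big(g\exp(H'+H)\cdot o\big)=\int_G\eta_\epsilon\big(h\exp(-H')g^{-1}\big)f(h\exp H\cdot o)\,dh .
\]
Differentiate at $H'=0$. For $g$ in a compact set, each derivative of $H\mapsto f^\epsilon(g\exp H\cdot o)$ is bounded by a multiple of $\int_S|f(h\exp H\cdot o)|\,dh$ with $S$ compact. This is integrable over $\fa$ because $f\in\LL(X)$. So $f^\epsilon$ is regular, and by Fubini's theorem its transform is $(\hat f\,)^\epsilon$. Now apply (i) to $f^\epsilon$. Since $h\mapsto h\cdot x$ is a submersion, $f^\epsilon\to f$ in $L^1_{\rm loc}$ and at every Lebesgue point.
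\end{proof}

Two roots are \emph{strongly orthogonal} if their sum and difference are neither roots nor zero. There exist $\ell$ pairwise strongly orthogonal roots unless the root system has a component of type $A_n$ $(n\ge2)$, $D_{2n+1}$ or $E_6$; see \cite{AK}. With such roots the formula has the same shape as Radon's.

\begin{corollary}\label{prod}
If $\beta_1,\dots,\beta_\ell$ are pairwise strongly orthogonal and $f\in\D(X)$, then
\[
f(g\cdot o)=\frac{|\beta_1|\cdots|\beta_\ell|}{(-\pi)^\ell}\int_{(0,\infty)^\ell}
\frac{\partial^\ell}{\partial p_1\cdots\partial p_\ell}
\Big(\int_K\hat f\big(gk\exp\textstyle\sum_jp_jP_j\big)\,dk\Big)
\displaystyle\prod_{j}\frac{dp_j}{\sinh p_j}.
\]
\end{corollary}

\begin{proof}
All $Z_j$ vanish and the groups $G_{\beta_j}$ commute. Apply \eqref{main} at $e$ to the function $x\mapsto\int_Kf(gk\cdot x)\,dk$. The averages over the $K_j$ are absorbed in the average over $K$. This average is smooth, compactly supported and even in each $p_j$, so derivatives and integrals may be interchanged.
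\end{proof}

\begin{remark}
For $SL(3,\RR)/SO(3)$ and the simple roots, $Z_1=0$ and $Z_2=\frac16{\rm diag}(2,-1,-1)$. When some $Z_j\ne0$, the kernel of $L_\tau$ grows exponentially in $\tau$, and \eqref{main} by itself gives no stability estimate. A stable inversion formula is proved in \S\ref{L2}.
\end{remark}

\section{Flats and horocycles}

Let $G=NAK$ be the Iwasawa decomposition, $M$ the centralizer of $A$ in $K$, $B=K/M$, and $W$ the Weyl group. Define $A(x,b)\in\fa$ by $k^{-1}g\in N\exp A(g\cdot o,kM)\,K$. Then (see \cite{H3})
\begin{equation}\label{cocycle}
A(g\cdot x,b)=A(x,g^{-1}\cdot b)+A(g\cdot o,b).
\end{equation}
For $\lambda\in\fa^*$ put $h_{\lambda,b}(H)=\lambda(A(\exp H\cdot o,b))$. Michels \cite{M1} proved existence, uniqueness and nondegeneracy results for the critical points of these functions when $\lambda$ is generic. We need all dominant $\lambda$, but only generic $b$.

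\begin{lemma}\label{height}
Let $X$ be irreducible.

{\rm(i)} Each $H$-derivative of positive order of $A(\exp H\cdot o,b)$ is bounded on $\fa\times B$.

{\rm(ii)} There is an open set $B'\subset B$ of full measure such that, for $b\in B'$ and dominant $\lambda\ne0$, the Hessian of $h_{\lambda,b}$ is negative definite and
\[
h_{\lambda,b}(H)\le|\lambda|\,(c_1-c_2|H|).
\]
The constants are independent of $\lambda$ and uniform for $b$ in compact subsets of $B'$.

{\rm(iii)} Every nonzero $V\in\fp$ has a $K$-conjugate which is orthogonal to $\fa$ and commutes with no nonzero element of $\fa$.
\end{lemma}

\begin{proof}
By the Cartan--Helgason theorem \cite[Ch.~V, \S4]{H2}, $G$ has finite-dimensional representations $\pi_1,\dots,\pi_\ell$ whose highest restricted weights $\mu_j$ generate the dominant cone and whose highest weight vectors $v_j$ are fixed by $MN$. Take inner products with $\pi_j(K)$ unitary, $\pi_j(A)$ self-adjoint and $\|v_j\|=1$. For $b=kM$,
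\[
h_{\mu_j,b}(H)=-\log\|\pi_j(\exp(-H)k)v_j\|=-\tfrac12\log\sum_\mu q_{j,\mu}(b)e^{-2\mu(H)},
\]
where $q_{j,\mu}(b)$ is the squared norm of the component of $\pi_j(k)v_j$ of weight $\mu$. The terms of the sum, once normalized, define a probability measure on the finite set of weights. The derivatives of $h_{\mu_j,b}$ are polynomials in its moments, which proves (i). The Hessian is $-2$ times its covariance.

For $s\in W$ the function $q_{j,s\mu_j}$ is real analytic on the connected manifold $B$, and it is nonzero at $s$. Let $B'$ be the set where none of these functions vanishes. Since $W$ acts irreducibly, the orbit $W\mu_j$ spans $\fa^*$ and has sum zero, so $0$ is an interior point of its convex hull. This gives (ii) for $\lambda=\mu_j$. The general case follows by taking nonnegative combinations.

For (iii) we may assume that $V\in\fa$ is dual to a dominant $\lambda$. By (ii), some $h_{\lambda,b}$ has a strict maximum. By \eqref{cocycle} we can move this maximum to $0$ by changing $b$ within its $A$-orbit. Write $b=kM$ and $V'=\Ad(k)V$. Up to a constant factor, $\lambda(A(x,b))$ is the Busemann function of the ray $\exp tV'\cdot o$. Its gradient at $o$ is $V'$, so $V'\perp\fa$. It is affine on each flat containing the ray. If a nonzero $H\in\fa$ commuted with $V'$, then $h_{\lambda,b}$ would be affine on $\RR H$, contradicting the strict maximum.
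\end{proof}

\begin{lemma}\label{avoid}
Let $X$ be arbitrary and let $C\subset X$ be a nonempty closed convex set with $o\notin C$. Then $\{k\in K:d(kE,C)>0\}$ has nonempty interior.
\end{lemma}

\begin{proof}
Let $q=\exp V\cdot o$, $V\in\fp$, be the point of $C$ nearest to $o$. It is characterized by $\langle{\rm Exp}_q^{-1}o,{\rm Exp}_q^{-1}y\rangle\le0$ for all $y\in C$. Let $X'$ be the product of the irreducible factors in which $V$ has a nonzero component. The inequality involves only the components in $X'$, and projection to $X'$ does not increase distances. Replacing $C$ by the closure of its projection, we may therefore assume $X=X'$. By Lemma \ref{height}(iii), applied to each factor, we may rotate $C$ so that $V\perp\fa$ and $[H,V]\ne0$ for all nonzero $H\in\fa$.

The function $\psi=d(\cdot,C)$ is convex, and $\psi\le d(\cdot,q)$ with equality at $o$. Since $V\perp\fa$, it follows that $\psi|_E$ has a minimum at $o$.

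Suppose that $\psi(y)=\psi(o)$ at another point $y=\exp H\cdot o$ of $E$, and let $q'\in C$ be nearest to $y$. Then $\psi$ is constant on the segment $oy$. So the quadrilateral $oyq'q$ has angles at least $\pi/2$ at $o$ and $y$, and in particular $q'\ne q$. Its angles at $q$ and $q'$ are also at least $\pi/2$. In a Hadamard manifold such a quadrilateral bounds a flat rectangle \cite[II.2.11]{BH}. Thus the sectional curvature of the plane spanned by $H$ and $V$ vanishes. This means $[H,V]=0$, a contradiction.

Hence $\psi>\psi(o)$ on the unit sphere of $E$. For $k$ near $e$ the same holds on the unit sphere of $kE$, and then outside it by convexity. Inside it, $\psi>\psi(o)/2$ by continuity.
\end{proof}

\section{The support theorem}

Helgason's support theorem for the X-ray transform on $X$ (\cite{H1}; see \cite[\S2]{H4}) concerns all the geodesics missing a ball, and it needs stronger decay than injectivity does. For real hyperbolic spaces Kurusa \cite{Ku} relaxed the decay assumption. The following theorem uses only one orbit of flats, and it holds for the same functions as the inversion formula.

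\begin{theorem}\label{supp}
Let $F=\exp\fb\cdot o$ be any flat, $C\subset X$ any nonempty closed convex set, and $f\in\LL(X)$. The following are equivalent:

{\rm(i)} $R_\fb f(g)=0$ for almost all $g$ with $d(gF,C)>0$;

{\rm(ii)} $f=0$ almost everywhere outside $C$.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume (i). The set $\Omega=\{g:d(gE,C)>0\}$ is Borel, and $\Omega A=\Omega$. For $\nu\in\fa^*$ put
\[
\hat f_\nu(g)=\int_\fa f(g\exp H\cdot o)\,e^{i\nu(H)}\,dH .
\]
Let $\mathcal N$ be the set of $\nu$ for which $\hat f_\nu=0$ almost everywhere on $\Omega$. By \eqref{fub}, $0\in\mathcal N$. We claim that $\nu\in\mathcal N$ implies $\nu+s\beta\in\mathcal N$ for each root $\beta$ and each $s\in\RR$.

By Fubini's theorem on $G\times G_\beta$, almost every $g\in G$ has two properties. First, $h\mapsto R_\fa|f|(gh)$ is locally integrable on $G_\beta$. Second, $\hat f_\nu(gh)=0$ for almost all $h\in G_\beta$ with $gh\in\Omega$. Fix such a $g$. For $y\in G_\beta\cdot o=\HH^2$ put
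\[
u(y)=\int_{\ker\beta}f(g\exp Z\cdot y)\,e^{i\nu(Z)}\,dZ,\qquad
\psi(y)=\inf_{Z\in\ker\beta}d(g\exp Z\cdot y,C).
\]
The function $\psi$ is continuous. It is convex, being the infimum over one factor of a convex function on a product. For the geodesic $\gamma_h(t)=h\exp tH_\beta\cdot o$ we have
\begin{equation}\label{slice}
\hat f_{\nu+s\beta}(gh)=|H_\beta|\int_\RR u(\gamma_h(t))\,e^{i(\nu(H_\beta)+s)t}\,dt ,
\end{equation}
and $gh\in\Omega$ if and only if $\inf_t\psi(\gamma_h(t))>0$.

Take $s=0$ in \eqref{slice} and apply Proposition \ref{plane} to the convex sets $\{\psi\le1/n\}$. We find that $u=0$ almost everywhere on $\{\psi>0\}$. So for any $s$, \eqref{slice} vanishes for almost all $h$ with $gh\in\Omega$. Fubini's theorem now proves the claim.

The roots span $\fa^*$, so $\mathcal N=\fa^*$. For almost every $g\in\Omega$, the function $H\mapsto f(g\exp H\cdot o)$ is therefore integrable and its Fourier transform vanishes on a countable dense set. So this function is zero. Since $\Omega A=\Omega$, it follows that $f(g\cdot o)=0$ for almost all $g\in\Omega$. Hence
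\[
\int_G|f(g\cdot o)|\,\vol\{k\in K:gk\in\Omega\}\,dg=0 .
\]
By Lemma \ref{avoid}, applied to $g^{-1}C$, the volume is positive whenever $g\cdot o\notin C$. This proves (ii).
\end{proof}

\begin{remark}
For maximal flats the hypothesis $f\in\LL(X)$ in Theorems \ref{inv} and \ref{supp} says only that the transform of $|f|$ exists as a distribution. For $\dim\fb<\ell$ we do not know whether it can be weakened to local integrability of $R_\fb|f|$.
\end{remark}

\section{The $L^2$ theory}\label{L2}

Let $d=\dim\fb$ and let $\Xi$ be the space of translates of $F=\exp\fb\cdot o$. The dual transform is $\phi^\vee(g\cdot o)=\int_K\phi(gkF)\,dk$. Normalize the invariant measure on $\Xi$ so that
\begin{equation}\label{dual}
\int_\Xi (R_\fb f)\,\phi\,d\xi=\int_Xf\,\phi^\vee\,dx .
\end{equation}

We use the Fourier transform on $X$ with its Plancherel theorem, and the following facts about the spherical functions $\varphi_\lambda$, $\lambda\in\fa^*$ (see \cite{H2,H3}). With $\rho$ the usual half sum of the positive roots,
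\begin{equation}\label{sym}
\varphi_\lambda(g^{-1}h)=\int_Be^{(-i\lambda+\rho)(A(g\cdot o,b))}e^{(i\lambda+\rho)(A(h\cdot o,b))}\,db .
\end{equation}
The Jacobian of $b\mapsto g^{-1}\cdot b$ is $e^{2\rho(A(g\cdot o,b))}$. Finally, Harish-Chandra's estimate
\[
|\varphi_\lambda(\exp H)|\le\varphi_0(\exp H)\le c_1(1+|H|)^{c_2}e^{-\rho(H)}\qquad(H\text{ dominant})
\]
shows that $\varphi_\lambda\in L^3(X)$ and that
\[
m_\fb(\lambda)=\int_\fb\varphi_\lambda(\exp H)\,dH
\]
is bounded and continuous. For $\fb=\fa$ and generic $\lambda$, such integrals with a cutoff were studied by stationary phase by Michels \cite{M2}. We need a lower bound for all $\lambda$. Write $\|f\|_{(s)}=\|(1-\Delta)^{s/2}f\|_2$, where $\Delta$ is the Laplacian of $X$.

\begin{theorem}\label{stab}
For every $X$ and every flat $F$ of dimension $d$,
\begin{equation}\label{lower}
m_\fb(\lambda)\ge c\,(1+|\lambda|)^{-d},\qquad\lambda\in\fa^* .
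\end{equation}
Let $\Lambda$ be the operator with Fourier multiplier $1/m_\fb$. Then for $f\in L^2(X)$
\begin{equation}\label{fbp}
f=\Lambda\big((R_\fb f)^\vee\big),\qquad
c_1\|f\|_{(-d/2)}\le\|R_\fb f\|_{L^2(\Xi)}\le c_2\|f\|_2 .
\end{equation}
The number $d/2$ cannot be replaced by a smaller one.
\end{theorem}

\begin{proof}
For $\nu\in\fa^*$ put $m(\lambda,\nu)=\int_\fa\varphi_\lambda(\exp H)e^{-i\nu(H)}dH$. We first show, for irreducible $X$, that $m\ge0$ and
\begin{equation}\label{box}
m(\lambda,\nu)\ge c\,(1+|\lambda|)^{-\ell}\qquad\text{for }|\nu|\le c\,(1+|\lambda|).
\end{equation}

Put
\[
\chi(a,b)=e^{(i\lambda+\rho)(A(a\cdot o,b))-i\nu(\log a)},\quad
I(b)=\int_A\chi(a,b)\,da,\quad J(b)=\int_A|\chi(a,b)|^2da .
\]
By Lemma \ref{height}(ii) these integrals converge on $B'$. By \eqref{cocycle},
\[
I(b)=\chi(a,b)\,I(a^{-1}\cdot b),\qquad J(b)=|\chi(a,b)|^2J(a^{-1}\cdot b).
\]
The second identity gives $\int_AJ(a\cdot b)^{-1}da=1$. Using the first identity and the Jacobian, we obtain
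\begin{equation}\label{square}
\begin{split}
\int_B\frac{|I(b)|^2}{J(b)}\,db
&=\int_A\int_B|\chi(a,b)|^2\,\frac{I(a^{-1}\cdot b)}{J(b)}\,db\,da\\
&=\int_A\int_B\frac{I(b)}{J(a\cdot b)}\,db\,da=\int_BI(b)\,db=m(\lambda,\nu).
\end{split}
\end{equation}
The case $\lambda=\nu=0$, where all integrands are positive, justifies the changes in the order of integration. In particular $m\ge0$.

Suppose that $m(\lambda,0)=0$. Then for $\nu=0$ we have $I=0$ almost everywhere. By \eqref{sym}, the integral of $\varphi_\lambda$ over every maximal flat vanishes. Since $0\ne\varphi_\lambda\in L^3(X)$, this contradicts Theorem \ref{inv}. So $m(\lambda,0)>0$, and by continuity \eqref{box} holds for $\lambda$ in any bounded set.

For large $\lambda$ we may assume that $\lambda$ is dominant. Write $\lambda=t\omega$ and $\nu=t\sigma$ with $|\omega|=1$. Let $b$ range over a compact set $B_0\subset B'$ of positive measure, and take $c_1,c_2$ from Lemma \ref{height}(ii). We have
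\[
I(b)=\int_\fa e^{it(h_{\omega,b}(H)-\sigma(H))}\,e^{h_{\rho,b}(H)}\,dH .
\]
For $|\sigma|\le c_2/2$, the phase has negative definite Hessian, vanishes at $0$, and is at most $c_1-c_2|H|/2$. It therefore has exactly one critical point, which lies in $|H|\le2c_1/c_2$. By concavity its gradient has length at least $c_2/4$ for $|H|\ge4c_1/c_2$. By Lemma \ref{height}, its derivatives are bounded, and the amplitude is positive and stays in a bounded subset of the Schwartz space.

After a smooth cutoff, integration by parts shows that the region of large $H$ contributes $O(t^{-k})$ for every $k$. The parameters $(\omega,\sigma,b)$ range over a compact set, so stationary phase on the remaining region gives $|I(b)|\ge c\,t^{-\ell/2}$ uniformly for large $t$. As $J$ is bounded on $B_0$, \eqref{square} gives \eqref{box}.

Now let $X$ be arbitrary. Then $m$ is the product of the corresponding functions for the irreducible factors. Let $\lambda_i,\nu_i$ denote the components in these factors, and put
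\[
Q=\{\nu:|\nu_i|\le c(1+|\lambda_i|)\text{ for all }i\}.
\]
Then $m\ge0$ everywhere, and by \eqref{box}, $m(\lambda,\nu)\ge c_3/\vol Q$ for $\nu\in Q$.

By \eqref{sym} and Lemma \ref{height}(i), each derivative of $\varphi_\lambda\circ\exp$ on $\fa$ is bounded by a multiple of $\varphi_0\circ\exp$. So $\varphi_\lambda\circ\exp$ is a Schwartz function. If $\fb^0\subset\fa^*$ is the annihilator of $\fb$, Fourier inversion gives
\[
m_\fb(\lambda)=(2\pi)^{d-\ell}\int_{\fb^0}m(\lambda,\nu)\,d\nu\ge c_4\,\frac{\vol_{\ell-d}(Q\cap\fb^0)}{\vol Q}.
\]
Since $Q$ is convex and symmetric, each of its sections parallel to $\fb^0$ lies in a translate of $2(Q\cap\fb^0)$. The projection of $Q$ to $\fb^*$ has volume $O((1+|\lambda|)^d)$. These two facts prove \eqref{lower}.

The mean value operator $f\mapsto\int_Kf(gk\exp H\cdot o)\,dk$ has Fourier multiplier $\varphi_\lambda(\exp H)$, so its norm on $L^2(X)$ is at most $\varphi_0(\exp H)$. Integrating over $\fb$, we see that $f\mapsto(R_\fb f)^\vee$ is bounded on $L^2(X)$, with multiplier $m_\fb$. Now \eqref{fbp} follows from \eqref{dual}, \eqref{lower} and the Plancherel theorem.

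For the last assertion let $n=\dim X$. Fix a nonzero $\phi\ge0$ in $\D(\fp)$ and put $f_\epsilon(\exp Y\cdot o)=\phi(Y/\epsilon)$. By \eqref{dual}, $\|R_\fb f_\epsilon\|_1=\|f_\epsilon\|_1$. So for $s\ge0$ and small $\epsilon$,
\[
\|R_\fb f_\epsilon\|_2^2\le\|R_\fb f_\epsilon\|_\infty\|f_\epsilon\|_1\le c_5\,\epsilon^{d+n},\qquad
\|f_\epsilon\|_{(-s)}\ge\frac{\|f_\epsilon\|_2^2}{\|f_\epsilon\|_{(s)}}\ge c_6\,\epsilon^{s+n/2}.
\]
An estimate $\|f\|_{(-s)}\le c\|R_\fb f\|_2$ therefore forces $s\ge d/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} Y. Agaoka and E. Kaneda, Strongly orthogonal subsets in root systems, \emph{Hokkaido Math. J.} 31 (2002), 107--136.

\bibitem{B} G. Bal, Ray transforms in hyperbolic geometry, \emph{J. Math. Pures Appl.} 84 (2005), 1362--1392.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{CH} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol.~II, Interscience, 1962.

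\bibitem{GJ} E. L. Grinberg and S. G. Jackson, On the kernel of the maximal flat Radon transform on symmetric spaces of compact type, \emph{J. Lie Theory} 27 (2017), 623--636.

\bibitem{H1} S. Helgason, The X-ray transform on a symmetric space, in \emph{Global Differential Geometry and Global Analysis} (Berlin, 1979), Lecture Notes in Math. 838, Springer, 145--148.

\bibitem{H2} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{H3} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, Amer. Math. Soc., 1994.

\bibitem{H4} S. Helgason, The Abel, Fourier and Radon transforms on symmetric spaces, arXiv:math/0506049.

\bibitem{Ku} \'A. Kurusa, Support theorems for totally geodesic Radon transforms on constant curvature spaces, \emph{Proc. Amer. Math. Soc.} 122 (1994), 429--435.

\bibitem{M1} B. Michels, The geometry of maximal flat submanifolds of symmetric spaces, arXiv:2206.07408.

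\bibitem{M2} B. Michels, The maximal growth of toric periods and oscillatory integrals for maximal flat submanifolds, arXiv:2206.07409.

\bibitem{Ro} F. Rouvi\`ere, Transformation aux rayons X sur un espace sym\'etrique, \emph{C. R. Math. Acad. Sci. Paris} 342 (2006), 1--6.

\bibitem{Ru} B. Rubin, Helgason--Marchaud inversion formulas for Radon transforms, \emph{Proc. Amer. Math. Soc.} 130 (2002), 3017--3023.

\bibitem{TM} O. Tretiak and C. Metz, The exponential Radon transform, \emph{SIAM J. Appl. Math.} 39 (1980), 341--354.

\end{thebibliography}

\end{document}
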